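\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{defn}{Definition}
\newtheorem{pro}{Proposition}
\newtheorem{lem}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title{{\normalsize\bf Partial Differential Equations}\\[3mm]
\bf The inviscid limit for vortex sheets that change sign}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the limit $\nu\to0$ in the planar vorticity equation
$$
\partial_t\omega+u\cdot\nabla\omega=\nu\Delta\omega,\qquad u=\nabla^\perp\Delta^{-1}\omega,
$$
when the initial vorticity is a compactly supported signed measure in $H^{-1}$. The classical results identify the limit as an Euler flow when the singular part of the vorticity has one sign, or is odd under a reflection. We allow both signs, with supports that may touch, and we use neither symmetry nor analyticity. We assume that, up to a bounded function, the vorticity has total variation $O(r^{2+\alpha})$ in the discs of radius $r$ that contain both signs. For $\alpha>0$ we prove that vorticity does not concentrate on a time interval independent of $\nu$. The weak limits of the viscous and of the mollified flows then solve the Euler equations, and each sign spreads at most like $\sqrt t$. For $\alpha=0$ the underlying estimate is false on every time interval.

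\medskip
\noindent\textbf{Résumé}

\textbf{Limite non visqueuse pour des nappes de tourbillon qui changent de signe.} Le tourbillon initial est une mesure signée de $H^{-1}(\R^2)$ à support compact. On suppose que, à une fonction bornée près, sa variation totale est $O(r^{2+\alpha})$ dans les disques de rayon $r$ contenant les deux signes. Si $\alpha>0$, le tourbillon ne se concentre pas pendant un temps indépendant de la viscosité, et les limites faibles vérifient les équations d'Euler. L'estimation principale est fausse si $\alpha=0$.
\end{abstract}

\noindent\textbf{Version française abrégée}

La méthode de Delort pour les nappes de tourbillon repose sur une condition de signe, qui empêche la formation de dipôles concentrés. Nous la remplaçons par la condition de séparation \eqref{sep}. On place entre les deux signes une paroi transportée par le fluide, et on majore la masse du tourbillon près de cette paroi par une barrière dont l'exposant décroît avec le temps. On obtient ainsi la limite non visqueuse en temps court (Théorème \ref{T1}), grâce à une borne uniforme en la viscosité (Théorème \ref{T2}). Un écoulement hyperbolique montre que cette borne ne s'étend pas à l'exposant critique (Théorème \ref{T3}).

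\section{Introduction}

We consider the vorticity equation of an incompressible fluid,
\begin{equation}\label{eq}
\partial_t\omega+u\cdot\nabla\omega=\nu\Delta\omega,\qquad u=K*\omega,\qquad K(x)=\frac{x^\perp}{2\pi|x|^2},
\end{equation}
where $x\in\R^2$, $x^\perp=(-x_2,x_1)$, $t>0$ and $\nu\ge0$. The initial vorticity $\omega_0$ is of vortex sheet type: a compactly supported finite signed measure that belongs to $H^{-1}(\R^2)$. Thus $u_0=K*\omega_0$ has locally finite energy.

DiPerna and Majda \cite{DM} raised the question of whether the flows obtained by adding viscosity, or by smoothing $\omega_0$, converge to weak solutions of the Euler equations. The answer is positive if $|\omega|$ does not concentrate at points. The energy bound prevents one sign from concentrating, but it does not prevent the concentration of a dipole.

Two lines of work bear on this question. The first is based on compactness. Delort \cite{Del} treated smoothed data when the singular part of $\omega_0$ has one sign. The viscous limit is due to Majda \cite{Maj}; see \cite{Sch,VW} for extensions. The closest result to ours is that of Lopes Filho, Nussenzveig Lopes and Xin \cite{LNX}. They admit a one-signed measure in a half-plane together with its odd reflection, so that the symmetry keeps the two signs on opposite sides of a fixed line. Lanthaler and Mishra \cite[Section 5.2]{LM} noted that Delort's argument extends to both signs if one \emph{assumes} that they stay apart in the approximate flows. For analytic sheets there are results on specially prepared layers, see \cite{EFM} and its references. To our knowledge, no other way of propagating non-concentration for sheets of both signs was available, even for a short time; see the discussion in \cite{DRM}.

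The second line is based on convex integration. Mengual and Székelyhidi \cite{MS} constructed weak solutions starting from regular sheets of arbitrary sign. Very recently Li \cite{Li} and Demmel and Wiedemann \cite{DW} obtained global weak solutions with measure vorticity for all vortex sheet data. These theorems settle existence, but they do not identify the limit of the Navier--Stokes flows or of the mollified Euler flows.

We answer the question of DiPerna and Majda, locally in time, for data whose two signs are apart or meet at a subcritical rate. This includes connected sheets whose strength changes sign.

\section{Main results}

We write $\mu_\pm$ for the positive and negative parts of a measure, and we identify functions with measures. Discs are open. The letters $c,C$ denote positive absolute constants.

\begin{defn}
A divergence-free field $u\in L^\infty(0,T;L^2_{loc}(\R^2))$ is a weak solution of the Euler equations with datum $u_0$ if
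\begin{equation}\label{weak}
\int_0^T\!\!\int_{\R^2}\big(u\cdot\partial_t\Phi+u\otimes u:\nabla\Phi\big)\,dx\,dt+\int_{\R^2}u_0\cdot\Phi(x,0)\,dx=0
\end{equation}
for all divergence-free $\Phi\in C_c^\infty(\R^2\times[0,T);\R^2)$.
\end{defn}

\begin{defn}
A signed measure $\mu$ is $(\alpha,A)$-separated if $|\mu|(\R^2)\le A$ and
\begin{equation}\label{sep}
|\mu|(B)\le A\,r^{2+\alpha}\quad\text{for every disc $B$ of radius $r$ with }\mu_+(B)>0\text{ and }\mu_-(B)>0.
\end{equation}
\end{defn}

Nothing is required of the discs that contain only one sign. Our hypothesis on the vortex sheet datum is that, for some $\alpha\in(0,1)$ and $A\ge1$,
\begin{equation}\label{H}
\omega_0=\mu_0+f_0,\qquad \mu_0\text{ is $(\alpha,A)$-separated},\qquad \|f_0\|_1,\ \|f_0\|_\infty\le A. \tag{H}
\end{equation}
Here $\mu_0$ and $f_0$ have compact support. We suppose that $\mu_0$ takes both signs, since the other case is classical.

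Fix $\eta\in C_c^\infty(B_1)$ with $0\le\eta\le1$ and $\int\eta=1$, and let $\eta_\eps=\eps^{-2}\eta(\cdot/\eps)$. For $\nu\in[0,1/2]$ and $\eps\in[0,1]$, not both zero, let $(\omega^{\nu,\eps},u^{\nu,\eps})$ be the solution of \eqref{eq} with datum $\omega_0*\eta_\eps$. For $\eps=0$ this means the Navier--Stokes flow with datum $\omega_0$.

\begin{thm}\label{T1}
Assume \eqref{H} and let $T=c\alpha/A$. Every sequence $(\nu_n,\eps_n)\to(0,0)$ has a subsequence along which $u^{\nu_n,\eps_n}(t)\rightharpoonup u(t)$ in $L^2_{loc}$ for all $t\in[0,T]$. Every such limit is a weak solution of the Euler equations with datum $u_0$. For each $t\in[0,T]$ its vorticity can be written as $\mu(t)+f(t)$, with the following properties.
\begin{enumerate}
\item \textbf{(Bounded part)} $\|f(t)\|_1+\|f(t)\|_\infty\le CA$.
\item \textbf{(Persistence of separation)} The measure $\mu(t)$ is $(\alpha/2,CA)$-separated.
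\item \textbf{(Finite propagation)} For each sign, $\supp\mu(t)_\pm$ lies within distance $C\sqrt{t/T}$ of $\supp(\mu_0)_\pm$.
\end{enumerate}
\end{thm}

The theorem rests on the next estimate, which is our main contribution.

\begin{thm}\label{T2}
Assume \eqref{H}. Let $\omega=\omega^{\nu,\eps}(t)$ with $0\le t\le T$, and let $B$ be any disc of radius $r$.
\begin{enumerate}
\item \textbf{(No concentrated dipoles)} We have
\begin{equation}\label{nodip}
\min\{\omega_+(B),\,\omega_-(B)\}\le CA\,r^2 .
\end{equation}
\item \textbf{(No concentration)} If $r\le1/2$, then, with $C_0$ independent of $\nu,\eps,t$ and $B$,
\begin{equation}\label{noconc}
|\omega|(B)\le C_0\,|\log r|^{-1/2}.
\end{equation}
\end{enumerate}
\end{thm}

The condition $\alpha>0$ cannot be removed from \eqref{nodip}.

\begin{thm}\label{T3}
Let $\tau>0$ and $N\ge4$. There is $\omega_0\in C_c^\infty(\R^2)$ satisfying \eqref{H} with $\alpha=0$ and $A=16$, whose Euler evolution satisfies
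$$
\min\{\omega(t)_+(B),\,\omega(t)_-(B)\}\ge N^2r^2/16
$$
at some time $t\le\tau$, on some disc $B$ of radius $r$.
\end{thm}

\noindent\textbf{Remarks.} (i) Condition \eqref{sep} holds if the supports of $(\mu_0)_+$ and $(\mu_0)_-$ are disjoint. By property 3 of Theorem \ref{T1}, they then stay disjoint for a positive time.

\noindent(ii) Let $\mu_0$ have a bounded density $\gamma$ with respect to arclength on a compact curve, whose length in each disc of radius $r$ is $O(r)$. Then $\mu_0\in H^{-1}$, and \eqref{sep} holds provided that, for some $M$,
$$
|\gamma(x)|\le M|x-y|^{1+\alpha}\qquad\text{whenever }\gamma(x)\gamma(y)<0 .
$$
An example is $\gamma=\sin^3\theta$ on any simple closed curve with a regular $C^1$ parametrization by $\theta\in\R/2\pi\mathbb Z$.

\noindent(iii) The results are local in time, and they do not cover a strength with simple zeros, which corresponds to $\alpha=0$. Theorem \ref{T3} shows that the estimate \eqref{nodip} fails at that exponent. It does not show that the inviscid limit fails.

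\noindent(iv) We replace the symmetry axis of \cite{LNX} by a wall that moves with the fluid, and we bound the mass of vorticity near that wall. No regularity of the wall is used. Several tools are known. The symmetrization of the nonlinear term is due to Delort and Schochet \cite{Del,Sch}. Estimates of localized masses are used to confine one-signed vorticity in \cite{Mar,ISG}. Exponents that decrease in time are familiar from transport by log-Lipschitz fields \cite{BC}. First contact with a barrier, for a nonlocal equation without a comparison principle, is the method of \cite{CV,STV} for porous medium flows.

\section{Existence of the inviscid limit}

Put $L(r)=1+\max\{0,\log(1/r)\}$. We use three classical facts, see \cite[Chapters 3, 4 and 8]{MB}.

\smallskip
\noindent$\bullet$ (F1) For $\nu\ge0$ and data in $C_c^\infty$, equation \eqref{eq} has a global smooth solution. The solutions of $\partial_t\theta+u\cdot\nabla\theta=\nu\Delta\theta$ with data in $C_c^\infty$ are smooth and have nonincreasing $L^p$ norms. On bounded time intervals $u$, $\theta$ and their derivatives are bounded, and $\theta\to0$ uniformly as $|x|\to\infty$.

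\noindent$\bullet$ (F2) Let $\bar\omega\in C_c^\infty$ be radial and $\bar u=K*\bar\omega$, which is a steady Euler flow. If $\nu>0$ and $u_0-\bar u\in L^2$, there is a unique Navier--Stokes solution with $u-\bar u\in C([0,T];L^2)\cap L^2(0,T;H^1)$. The difference $u-\bar u$ depends continuously, in $C([0,T];L^2)$, on $u_0-\bar u\in L^2$.

\noindent$\bullet$ (F3) For $h\in L^1\cap L^\infty$ we have $\|K*h\|_\infty\le C(\|h\|_1\|h\|_\infty)^{1/2}$, and
$$
|K*h(x)-K*h(y)|\le C(\|h\|_1+\|h\|_\infty)\,rL(r)\qquad\text{if }|x-y|\le r .
$$

Since $K$ is odd, for $\varphi\in C_c^2$ and $h\in L^1\cap L^\infty$ we have
\begin{equation}\label{sym}
\int h\,\nabla\varphi\cdot(K*h)\,dx=\iint H_\varphi(x,y)h(x)h(y)\,dx\,dy,
\end{equation}
where $H_\varphi(x,y)=\frac12(\nabla\varphi(x)-\nabla\varphi(y))\cdot K(x-y)$ and $|H_\varphi|\le\|D^2\varphi\|_\infty$.

The basic tool is the following a priori estimate for smooth flows, which is proved in Section \ref{S4}.

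\begin{pro}\label{P}
Let $\alpha\in(0,1)$, $A\ge1$ and $\nu\in[0,1/2]$. Let $\Omega^+,\Omega^-$ be disjoint nonempty open sets, and let $Z=\R^2\setminus(\Omega^+\cup\Omega^-)$. Let $\mu_0,f_0\in C_c^\infty(\R^2)$ satisfy
\begin{itemize}
\item[\rm(H1)] $\|\mu_0\|_1,\ \|f_0\|_1,\ \|f_0\|_\infty\le A$;
\item[\rm(H2)] $\pm\mu_0\le0$ outside $\Omega^\pm$;
\item[\rm(H3)] $|\mu_0|(B_r(z))\le Ar^{2+\alpha}$ for all $z\in Z$ and $r>0$.
\end{itemize}
Let $(\omega,u)$ solve \eqref{eq} with datum $\mu_0+f_0$. Write $\omega=\mu+f$, where $\mu,f$ solve the linear equation in {\rm(F1)} with data $\mu_0,f_0$. Let $X_t$ be the flow of $u$, and put $\Omega_t^\pm=X_t(\Omega^\pm)$ and $Z_t=X_t(Z)$. There is an absolute $c_0>0$ such that, for $0\le t\le c_0\alpha/A$,
\begin{itemize}
\item[\rm(a)] $\pm\mu(\cdot,t)\le2A\nu^{\alpha/4}$ outside $\Omega_t^\pm$;
\item[\rm(b)] $|\mu(t)|(B_r(z))\le CAr^2(r^2+\nu)^{\alpha/4}$ for all $z\in Z_t$ and $r>0$;
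\item[\rm(c)] $\Omega_t^\pm\subset\{x:\dist(x,\Omega^\pm)\le CAt\}$.
\end{itemize}
\end{pro}

We call $Z_t$ the wall. By connectedness, a disc that does not meet $Z_t$ lies in $\Omega_t^+$ or in $\Omega_t^-$.

\subsection{The approximate data}

Assume \eqref{H}. Let $S^\pm=\supp(\mu_0)_\pm$ and $d_\pm=\dist(\cdot,S^\pm)$. We choose
$$
\Omega^+=\{d_+<d_-\},\qquad\Omega^-=\{d_-<d_+\},\qquad Z=\{d_+=d_-\}.
$$
A disc centered on $Z$ that meets one of the sets $S^\pm$ meets both. Hence \eqref{sep} gives
\begin{equation}\label{init}
|\mu_0|(B_r(z))\le Ar^{2+\alpha}\qquad\text{for }z\in Z,\ r>0.
\end{equation}
Covering $Z\cap\supp\mu_0$ by $O(r^{-2})$ such discs, we get $|\mu_0|(Z)=0$. Since $S^\pm\subset\Omega^\pm\cup Z$, both sets $\Omega^\pm$ are nonempty.

For $\eps\in(0,1]$ let $W=\{\dist(\cdot,Z)\le2\eps\}$. We split $\omega_0*\eta_\eps=\mu_0^\eps+f_0^\eps$, with
$$
\mu_0^\eps=(\mathbf 1_{\R^2\setminus W}\,\mu_0)*\eta_\eps,\qquad f_0^\eps=(f_0+\mathbf 1_W\,\mu_0)*\eta_\eps .
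$$
If $y\in S^\pm\setminus W$, then $B_{2\eps}(y)\subset\Omega^\pm$, so $\mu_0^\eps$ satisfies (H2). For $z\in Z$, the mass $|\mu_0^\eps|(B_r(z))$ is zero if $r\le\eps$, and it is at most $|\mu_0|(B_{2r}(z))\le8Ar^{2+\alpha}$ if $r>\eps$. A disc of radius $\eps$ that meets $W$ lies in $B_{4\eps}(z)$ for some $z\in Z$. By \eqref{init},
$$
\|f_0^\eps\|_\infty\le A+\eps^{-2}A(4\eps)^{2+\alpha}\le65A .
$$
Also $\|\mu_0^\eps\|_1\le A$ and $\|f_0^\eps\|_1\le2A$. So Proposition \ref{P} applies with the constant $A_1=65A$. We set $T=c_0\alpha/A_1$.

\subsection{Uniform bounds: proof of Theorem \ref{T2}}

Let first $\eps>0$. For $r>1$, \eqref{nodip} follows from $\|\omega\|_1\le2A$. Let $r\le1$. If $B\subset\Omega_t^\pm$, then $\omega_\mp\le CA$ in $B$, by (a) and the bound on $f$. Otherwise $B\subset B_{2r}(z)$ for some $z\in Z_t$, and (b) gives $|\omega|(B)\le CAr^2$. This proves \eqref{nodip}.

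Choose $\bar\omega$ in (F2) with the same total mass as $\omega_0$. Then $u_0-\bar u\in L^2$, and $u_0*\eta_\eps-\bar u$ is bounded in $L^2$ and converges to $u_0-\bar u$ as $\eps\to0$. The energy estimate for $v=u^{\nu,\eps}-\bar u$ reads
$$
\frac{d}{dt}\|v\|_2\le\|\nabla\bar u\|_\infty\|v\|_2+\nu\|\nabla\bar\omega\|_2 .
$$
Hence there is $E$, independent of $\nu$ and $\eps$, such that
\begin{equation}\label{energy}
\|u^{\nu,\eps}(t)\|_{L^2(B_1(x))}\le E\qquad\text{for }x\in\R^2,\ t\le T.
\end{equation}
Let $B=B_r(x)$ with $r\le1/2$. Let $\chi$ be the continuous function equal to $1$ on $B$, to $0$ outside $B_{\sqrt r}(x)$, and harmonic in between. Then $\|\nabla\chi\|_2^2=4\pi/|\log r|$. Using $\omega=\operatorname{curl}u$, \eqref{energy}, and \eqref{nodip} on $B_{\sqrt r}(x)$, we get
$$
|\omega|(B)\le\int\chi|\omega|=\Big|\int\chi\omega\Big|+2\min\Big\{\int\chi\omega_+,\int\chi\omega_-\Big\}\le E\|\nabla\chi\|_2+CAr .
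$$
This proves \eqref{noconc}.

For $\nu>0$, (F2) gives $u^{\nu,\eps}-u^{\nu,0}\to0$ in $C([0,T];L^2)$ as $\eps\to0$. The quantities $\omega_\pm(B)$ and $|\omega|(B)$ are lower semicontinuous under weak convergence. So both estimates also hold for $\eps=0$. \qed

\subsection{Passage to the limit: proof of Theorem \ref{T1}}

If $\eps_n=0$, we replace it by a number in $(0,1/n)$ that changes the velocity by less than $1/n$ in $C([0,T];L^2)$. This does not affect the limits. So we may assume that the flows $(\omega^n,u^n)$ are smooth.

\smallskip\noindent\textbf{The equation.} Given \eqref{noconc}, this step is the argument of \cite{Del,Sch}. By \eqref{sym}, for $\varphi\in C_c^\infty(\R^2\times[0,T))$,
\begin{equation}\label{wv}
\int_0^T\!\Big[\int(\partial_t\varphi+\nu_n\Delta\varphi)\,\omega^n+\iint H_\varphi\,\omega^n\otimes\omega^n\Big]dt+\int\varphi(\cdot,0)\,\omega^n(0)=0 .
\end{equation}
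Also by \eqref{sym}, the functions $t\mapsto\int\psi\,\omega^n(t)$ are uniformly Lipschitz for each $\psi\in C_c^\infty(\R^2)$. Along a subsequence, therefore, $\omega^n(t)\rightharpoonup\omega(t)$ in the dual of $C_0(\R^2)$ for all $t\in[0,T]$. Since $K*\psi\in C_0$, \eqref{energy} gives $u^n(t)\rightharpoonup u(t)=K*\omega(t)$ in $L^2_{loc}$.

The kernel $H_\varphi$ is bounded, is continuous off the diagonal, and tends to zero at infinity in $\R^4$. By \eqref{noconc}, the region $|x-y|<r$ contributes $O(|\log r|^{-1/2})$ to the double integral, uniformly in $n$ and $t$. The same holds for $\omega(t)$. Away from the diagonal we use the weak convergence of $\omega^n(t)\otimes\omega^n(t)$. By dominated convergence in $t$, the limit $\omega$ satisfies \eqref{wv} with zero viscosity and datum $\omega_0$.

Every test field in \eqref{weak} has the form $\Phi=\nabla^\perp\varphi$ with $\varphi$ as above. For smooth integrable and bounded vorticity, integration by parts gives
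$$
\int u\cdot\Phi=-\int\varphi\,\omega,\qquad\int u\otimes u:\nabla\Phi=-\iint H_\varphi\,\omega\otimes\omega .
$$
We apply these identities to $\omega(t)*\eta_\delta$ and let $\delta\to0$. The left sides converge because $u(t)*\eta_\delta\to u(t)$ in $L^2_{loc}$. The right sides converge as before, because mollification preserves \eqref{noconc}. Hence $u$ satisfies \eqref{weak}.

\smallskip\noindent\textbf{Properties 1 and 2.} At $t=0$ we use the given decomposition. Fix $t\in(0,T]$. Along a further subsequence, $\mu^n(t)_\pm\rightharpoonup\lambda^\pm$ and $f^n(t)\rightharpoonup f(t)$. Property 1 is clear. Put $\mu(t)=\lambda^+-\lambda^-$, so that $\mu(t)_\pm\le\lambda^\pm$ and $|\mu(t)|(\R^2)\le A$.

Suppose that both $\mu(t)_\pm$ charge a disc $B$ of radius $r$. Then $\liminf\mu^n(t)_\pm(B)>0$. By (a), $\mu^n(t)_\pm\to0$ uniformly outside the set $\Omega_t^\pm$ of the $n$-th flow. So for large $n$ the disc $B$ meets both sets, and hence it meets the wall. By (b) and lower semicontinuity, $|\mu(t)|(B)\le CAr^{2+\alpha/2}$.

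\smallskip\noindent\textbf{Property 3.} Let $\ell=\sqrt{t/T}\le1$, and take $n$ so large that $\eps_n<\ell$ and $\nu_n\le\ell^2/2$. We keep $\mu_0^{\eps_n}$ and $f_0^{\eps_n}$, but we replace $\Omega^\pm$ by $\Omega^\pm\cap\{d_\pm<2\ell\}$. Then (H2) still holds, and $\mu_0^{\eps_n}$ vanishes in $B_\ell(z)$ for each point $z$ added to the wall.

The rescaled vorticity $\omega^n(\ell x,\cdot)$ solves \eqref{eq} with viscosity $\nu_n/\ell^2$, and its datum satisfies (H1)--(H3) with the constant $A_1/\ell^2$. Proposition \ref{P} applies to it up to the time $\ell^2T=t$. In the original variables, (a) and (c) show that $\mu^n(t)_\pm\to0$ uniformly on the set where $d_\pm>2\ell+CA_1t/\ell$. Since $A_1t/\ell\le c_0\ell$, the measure $\lambda^\pm$ is supported in $\{d_\pm\le C\ell\}$. \qed

\section{Separation of the signs for $\alpha\in(0,1)$}\label{S4}

This section contains the proof of Proposition \ref{P}.

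\subsection{The flux of vorticity near the wall}

We have no uniform bound for the velocity on the sheet. We can nevertheless bound the flux of $|\mu|$, as seen from a point of the wall. Interactions of equal signs are symmetrized. Interactions of opposite signs take place across the wall, where there is little mass.

\begin{lem}\label{L}
Let $\Omega^\pm$ and $Z$ be as in Proposition \ref{P}. Let $\mu,f$ be bounded, continuous and integrable, and let $u=K*(\mu+f)$. Assume that
\begin{itemize}
\item[\rm(i)] $\|\mu\|_1,\ \|f\|_1,\ \|f\|_\infty\le D$;
\item[\rm(ii)] $\pm\mu\le D$ outside $\Omega^\pm$;
\item[\rm(iii)] $|\mu|(B_r(z))\le Dr^2$ for all $z\in Z$ and $r>0$.
\end{itemize}
Then $|u|\le CD$ on $Z$. Moreover, if $z\in Z$ and $\varphi\in C^2(\R^2)$ vanishes outside $B_r(z)$, then
\begin{equation}\label{flux}
\Big|\int\nabla\varphi\cdot(u-u(z))\,|\mu|\,dx\Big|\le CD\,L(r)\,r^2\|D^2\varphi\|_\infty\,|\mu|(B_{2r}(z)).
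\end{equation}
\end{lem}

\begin{proof}
Summing over dyadic annuli, we deduce from (i) and (iii) that for $\zeta\in Z$ and $\rho>0$,
\begin{equation}\label{dyad}
\int_{B_\rho(\zeta)}\frac{|\mu(y)|}{|y-\zeta|}\,dy\le CD\rho,\qquad
\int_{\R^2\setminus B_\rho(\zeta)}\frac{|\mu(y)|}{|y-\zeta|^2}\,dy\le CDL(\rho).
\end{equation}
The first bound with $\rho=1$, together with (i) and (F3), gives $|u|\le CD$ on $Z$.

To prove \eqref{flux}, take $z=0$ and normalize $\|D^2\varphi\|_\infty=r^{-2}$, so that $|\nabla\varphi|\le1/r$. Put $B=B_{2r}(0)$ and $m=|\mu|(B)\le4Dr^2$. We write
$$
\mu=g+e,\qquad g=\mu_+\mathbf 1_{\Omega^+}-\mu_-\mathbf 1_{\Omega^-}.
$$
Then $|\mu|=|g|+|e|$, and $|e|\le D$ by (ii). With $h=e+f$ we have $u-u(0)=K*(g\mathbf 1_B)+w$, where
$$
w(x)=K*h(x)-K*h(0)+\int_{\R^2\setminus B}\big(K(x-y)-K(-y)\big)g(y)\,dy-\int_BK(-y)g(y)\,dy .
$$
For $|x|\le r$ and $y\notin B$ we have $|K(x-y)-K(-y)|\le Cr/|y|^2$. So (F3) and \eqref{dyad} give $|w|\le CDrL(r)$ in $B_r(0)$. The contribution of $w$ to \eqref{flux} is at most $CDL(r)m$.

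Let $p=g_+\mathbf 1_B$ and $q=g_-\mathbf 1_B$, and define
$$
I(a,b)=\iint\nabla\varphi(x)\cdot K(x-y)\,a(x)\,b(y)\,dx\,dy .
$$
It remains to bound $I(p+q+|e|,\,p-q)$. There are three kinds of terms.

\emph{Equal signs.} By \eqref{sym}, $|I(p,p)|+|I(q,q)|\le r^{-2}m^2\le4Dm$.

\emph{The bounded part.} We have $\int_{B_r(0)}|K(x-y)|\,dx\le r$ for every $y$. Integrating first in $x$, we get $|I(|e|,p-q)|\le Dm$.

\emph{Opposite signs.} Fix $x\in\Omega^+\cap B_r(0)$, and let $\zeta$ be a point of $Z$ nearest to $x$. The disc with center $x$ and radius $|x-\zeta|$ lies in $\Omega^+$. Thus every $y\in\Omega^-\cap B$ satisfies $|x-y|\ge|x-\zeta|$, and therefore $|y-\zeta|\le2|x-y|<6r$. By \eqref{dyad},
$$
\int\frac{q(y)}{|x-y|}\,dy\le2\int_{B_{6r}(\zeta)}\frac{|\mu(y)|}{|y-\zeta|}\,dy\le CDr .
$$
Hence $|I(p,q)|\le CDm$. The same argument applies to $I(q,p)$.
\end{proof}

\subsection{The barrier}

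Replacing $\omega(x,t)$ by $A^{-1}\omega(x,t/A)$ and $\nu$ by $\nu/A$, we may assume that $A=1$. Let $\Gamma_s(x)=(4\pi s)^{-1}e^{-|x|^2/4s}$ be the heat kernel. For $z\in Z$ and $s>0$ we define
$$
G(z,s,t)=\int\Gamma_s\big(x-X_t(z)\big)\,|\mu(x,t)|\,dx .
$$
We have $G\le1/(4\pi s)$, and
\begin{equation}\label{Gmass}
|\mu(t)|\big(B_r(X_t(z))\big)\le Cr^2G(z,r^2,t),\qquad|\mu(X_t(z),t)|=\lim_{s\to0}G(z,s,t).
\end{equation}
By (H3) and the layer cake formula,
\begin{equation}\label{G0}
G(z,s,0)\le\int_0^\infty\frac{r\,e^{-r^2/4s}}{8\pi s^2}\,r^{2+\alpha}\,dr
=\frac{2^\alpha s^{\alpha/2}}{\pi}\int_0^\infty\xi^{1+\alpha/2}e^{-\xi}\,d\xi\le s^{\alpha/2}.
\end{equation}
We compare $G$ with the barrier $2(s+\nu)^{\beta(t)}$, where
$$
\beta(t)=\frac\alpha2-\kappa t,\qquad0\le t\le T_0=\frac{\alpha}{4\kappa}.
$$
The absolute constant $\kappa\ge1$ is chosen below. Note that $\alpha/4\le\beta\le\alpha/2$. Set
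$$
Q(t)=\sup_{z\in Z,\ s>0}\ \frac{G(z,s,t)}{(s+\nu)^{\beta(t)}} .
$$

The function $Q$ is finite and continuous. Indeed, by (F1), $G$ is bounded and Lipschitz in $t$, uniformly in $z$ and $s$. The same holds for the quotient if $\nu>0$, or if $s$ is bounded away from zero. If $\nu=0$, then $\mu$ is Lipschitz and vanishes on $Z_t$, by (H2). In that case the quotient is $O(s^{(1-\alpha)/2})$ as $s\to0$, uniformly in $z$ and $t$. The constants in this paragraph depend on the smooth solution, and they are not used again.

By \eqref{G0}, $Q(0)\le1$. We claim that $Q<2$ on $[0,T_0]$.

\subsection{There is no first contact}

Suppose that $Q\le2$ on $[0,t]$, where $0<t\le T_0$. We prove that $Q(t)\le3/2$. This rules out a first time at which $Q=2$.

\smallskip\noindent\textbf{Step 1. Bounds on the wall.} By \eqref{Gmass}, for $\tau\le t$, $\zeta\in Z_\tau$ and $r>0$,
\begin{equation}\label{wall}
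|\mu(\tau)|(B_r(\zeta))\le Cr^2(r^2+\nu)^{\beta(\tau)},\qquad|\mu(\zeta,\tau)|\le b:=2\nu^{\alpha/4}.
\end{equation}

\smallskip\noindent\textbf{Step 2. The vorticity that crosses the wall.} We show that
\begin{equation}\label{leak}
\pm\mu(\cdot,\tau)\le b\quad\text{outside }\Omega_\tau^\pm,\qquad\tau\le t.
\end{equation}
For $\delta>0$, consider $F=\mu-b-\delta\tau$ on the closed set $\{(x,\tau):0\le\tau\le t,\ x\notin\Omega_\tau^+\}$. If $F$ is positive somewhere, it attains a positive maximum, because $\mu$ decays at infinity. By (H2) and \eqref{wall}, the maximum point has $\tau>0$ and $x\in\Omega_\tau^-$. The set $\Omega^-_\tau$ is open, and the backward trajectory through $x$ stays in the sets $\Omega^-_{\tau'}$. So at that point $\Delta\mu\le0$ and $(\partial_\tau+u\cdot\nabla)F\ge0$. But the equation gives $(\partial_\tau+u\cdot\nabla)F=\nu\Delta\mu-\delta<0$. Hence $F\le0$, and we let $\delta\to0$. The other sign is treated in the same way.

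By \eqref{wall}, \eqref{leak} and $\|\mu(\tau)\|_1\le1$, Lemma \ref{L} applies at every time $\tau\le t$, with the sets $\Omega_\tau^\pm$ and an absolute constant $D$.

\smallskip\noindent\textbf{Step 3. The flux against a Gaussian.} Take a smooth partition of unity $1=\sum_{j\ge0}\chi_j$, with uniformly bounded $C^2$ norms, such that $\supp\chi_j\subset B_{2^{j+1}}(0)$, and $\chi_j=0$ in $B_{2^{j-1}}(0)$ for $j\ge1$. For $\zeta\in Z_\tau$ and $s>0$ let
$$
\varphi_j(x)=\Gamma_s(x-\zeta)\,\chi_j\big((x-\zeta)/\sqrt s\big),\qquad r_j=2^{j+1}\sqrt s .
$$
The decay of the Gaussian gives $r_j^2\|D^2\varphi_j\|_\infty\le C16^{-j}/s$. By \eqref{wall} and $\beta\le1/2$, we have $|\mu(\tau)|(B_{2r_j}(\zeta))\le C8^js(s+\nu)^{\beta(\tau)}$. Also $L(r_j)\le L(s)$. We apply \eqref{flux} to each $\varphi_j$ and sum:
\begin{equation}\label{gflux}
\Big|\int\nabla\Gamma_s(x-\zeta)\cdot\big(u(x,\tau)-u(\zeta,\tau)\big)|\mu(x,\tau)|\,dx\Big|\le CL(s)(s+\nu)^{\beta(\tau)}.
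\end{equation}
The constant does not depend on $\kappa$, $\alpha$ or $\nu$.

\smallskip\noindent\textbf{Step 4. Integration in time.} Fix $z\in Z$ and $s>0$, and put $\sigma=s+\nu$. If $s\ge1/2$, then $G(z,s,t)\le1/(2\pi)\le\sigma^{\beta(t)}$. So let $s<1/2$, which implies $\sigma<1$.

Put $s(\tau)=s+\nu(t-\tau)$ and $\psi(x,\tau)=\Gamma_{s(\tau)}(x-X_\tau(z))$. Then
$$
\partial_\tau\psi+\nu\Delta\psi=-u(X_\tau(z),\tau)\cdot\nabla\psi .
$$
We test Kato's inequality $\partial_\tau|\mu|+u\cdot\nabla|\mu|\le\nu\Delta|\mu|$ with $\psi$. By \eqref{G0} and \eqref{gflux},
$$
G(z,s,t)\le s(0)^{\alpha/2}+C\int_0^tL(s(\tau))\,(s(\tau)+\nu)^{\beta(\tau)}\,d\tau .
$$
Since $t\le1$, we have $(t-\tau)\sigma\le s(\tau)\le\sigma$. It follows that $s(0)^{\alpha/2}\le\sigma^{\beta(t)}$, and that
$$
L(s(\tau))\le1+\log\frac1{t-\tau}+\log\frac1\sigma,\qquad(s(\tau)+\nu)^{\beta(\tau)}\le2\sigma^{\beta(t)}\sigma^{\kappa(t-\tau)}.
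$$
The decrease of the exponent now absorbs the factor $\log(1/\sigma)$:
$$
\frac{G(z,s,t)}{\sigma^{\beta(t)}}\le1+C\int_0^t\Big(1+\log\frac1\xi\Big)d\xi+C\log\frac1\sigma\int_0^\infty\sigma^{\kappa\xi}\,d\xi\le1+C\sqrt t+\frac C\kappa .
$$
As $t\le1/(4\kappa)$, the right side is at most $3/2$ for a large absolute $\kappa$. This proves the claim, and we take $c_0=1/(4\kappa)$.

\smallskip\noindent\textbf{End of the proof of Proposition \ref{P}.} Estimates \eqref{wall} and \eqref{leak} now hold on $[0,T_0]$. Statement (a) is \eqref{leak}. Statement (b) follows from \eqref{wall} if $r^2+\nu\le1$. Otherwise $r^2\ge1/2$, and it follows from $\|\mu\|_1\le1$.

By Lemma \ref{L}, $|X_\tau(z)-z|\le C\tau$ for $z\in Z$. Note that $\partial\Omega^\pm\subset Z$. If $\dist(x,\Omega^\pm)>Ct$, the path $\tau\mapsto X_\tau^{-1}(x)$, $0\le\tau\le t$, starts outside $\Omega^\pm$ and cannot meet $\partial\Omega^\pm$. Hence $x\notin\Omega_t^\pm$, which is (c). \qed

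\section{Loss of separation for $\alpha=0$}

We prove Theorem \ref{T3}. A bounded vorticity creates a large strain at the origin, and this strain presses together two small vortices of opposite signs. The background is the hyperbolic flow of \cite{BC}, and Step 1 below is a version of the large deformation argument of Bourgain and Li \cite{BL}.

We may decrease $\tau$, so we assume $\tau\le cN^{-4}$ with $c$ small. We then choose $k$ large, and finally $\lambda>0$ small. The functions $\mu_0,f_0\in C_c^\infty$ are odd in $x_1$ and in $x_2$. In the first quadrant they are nonnegative and satisfy:

\smallskip
\noindent$\bullet$ $f_0\le1$, its support lies in $\{e^{-k-1}\le|y|\le\frac12,\ \frac\pi8\le\arg y\le\frac{3\pi}8\}$, and $f_0=1$ on the set $\{e^{-k}\le|y|\le\frac14,\ \frac\pi6\le\arg y\le\frac\pi3\}$.

\noindent$\bullet$ $\mu_0\le N^4$, its support lies in the disc with center $(\lambda,\lambda)$ and radius $\lambda/N^2$, and its integral is $\lambda^2$.

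\smallskip
The total mass of $|\mu_0|$ is $4\lambda^2$, and a disc that contains both signs of $\mu_0$ has radius at least $\lambda/2$. So \eqref{H} holds with $\alpha=0$ and $A=16$. The Euler flow preserves the symmetries and the quadrants, and it transports $\mu$ and $f$. By (F3), $\|K*\mu\|_\infty\le CN^2\lambda$. The field $v=K*f$ has $v_i=0$ on $\{y_i=0\}$. Hence $|v_i(y)|\le Cy_iL(y_i)$ in the first quadrant.

\smallskip\noindent\textbf{Step 1. The strain.} Let $y(t)$ be a trajectory that starts at a point $y^0\in\supp f_0$ of the first quadrant. As long as $y_1,y_2\in[N^2\lambda,1]$, we have $|\frac d{dt}L(y_i)|\le CL(y_i)$. Since $L(y_i^0)\le C\log(1/|y^0|)$, Gronwall's lemma gives an absolute $C_1$ such that
\begin{equation}\label{traj}
|y^0|^{C_1t}\le y_i(t)/y_i^0\le|y^0|^{-C_1t},\qquad i=1,2 .
\end{equation}
We may assume $C_1\tau\le1/2$. Then \eqref{traj} implies $\delta\le y_i(t)\le2^{-1/2}$, where $\delta=\frac13e^{-3(k+1)/2}$. So if $N^2\lambda<\delta$, the bounds \eqref{traj} hold on all of $[0,\tau]$, and $f(t)$ vanishes in $B_\delta(0)$.

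By symmetry, $v(0,t)=0$ and $\nabla v(0,t)=\operatorname{diag}(a(t),-a(t))$. Using \eqref{traj} and the preservation of area, we get
$$
a(t)=\frac1\pi\int\frac{y_1y_2}{|y|^4}f(y,t)\,dy\ge c\int_{e^{-k}}^{1/4}\rho^{6C_1t-1}\,d\rho .
$$
As $k\to\infty$, the last integral increases to $4^{-6C_1t}/(6C_1t)$, which is not integrable at $t=0$. We can therefore fix $k$ so that $\int_0^\tau a\,dt>\log N$ for all small $\lambda$. The function $J(t)=\exp\int_0^ta$ then increases from $1$ to $N$ on some interval $[0,t_*]\subset[0,\tau]$.

\smallskip\noindent\textbf{Step 2. The small vortices.} Take $6N\lambda<\delta$. Let $x(t)$ be a trajectory that starts in $\supp\mu_0$, in the first quadrant. In $B_{\delta/2}(0)$ we have $|D^2v|\le C\delta^{-3}$. As long as $|x|\le3N\lambda$, it follows that
$$
\dot x=a(t)(x_1,-x_2)+R(t),\qquad|R|\le CN^2\lambda+C\delta^{-3}N^2\lambda^2\le C_2N^2\lambda,
$$
where $C_2$ is absolute, provided $\lambda\le\delta^3$. By Duhamel's formula, for $t\le t_*$,
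$$
\big|x(t)-\big(\lambda J(t),\lambda/J(t)\big)\big|\le N\cdot\frac\lambda{N^2}+C_2N^3\lambda\tau\le\frac{2\lambda}N .
$$
This keeps $|x|<3N\lambda$, so the estimate holds up to $t_*$.

At time $t_*$, the disc $B$ with center $(N\lambda,0)$ and radius $r=4\lambda/N$ contains the whole vortex of the first quadrant. It also contains the negative mirror image of that vortex, and $f(t_*)=0$ in $B$. Hence $\omega(t_*)_\pm(B)\ge\lambda^2=N^2r^2/16$. \qed

\section{Comments and Open Problems}

\noindent$\bullet$ \textbf{Role of the energy.} Proposition \ref{P} uses no bound on the energy. In particular, the time $T$ and the constant in \eqref{nodip} do not depend on $\|\omega_0\|_{H^{-1}}$. The energy is needed to exclude the concentration of a single sign.

\noindent$\bullet$ \textbf{Simple zeros.} We do not know whether Theorem \ref{T1} has an analogue for a smooth, non-analytic sheet whose strength has simple zeros. By Theorem \ref{T3}, one cannot obtain \eqref{nodip} from the bounds in \eqref{H} alone when $\alpha=0$.

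\noindent$\bullet$ \textbf{Long times.} Our argument stops when the exponent of the barrier is exhausted. It does not decide whether concentration can occur later.

\noindent$\bullet$ \textbf{Uniqueness.} As in the case of one sign, the convergence is weak and holds along subsequences. We do not claim that the limit is unique or that it conserves energy.

\end{document}
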